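\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\textbf{Braiding gate entanglers for multi-qubit states:\\ classification and universality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for every $m$, the unitary $m$-qubit braiding operators whose neighbouring copies share one qubit. Apart from scalars they form five families. These operators create the W class from a product state for all $m\ge3$, which settles a problem left open by Padmanabhan, Sugino and Trancanelli. For $m\geq5$, and up to the order of the qubits, they create every entanglement class outside a subvariety of $\mathbb{P}^{2^m-1}$ of dimension at most $m(m+1)/2$. With one spectator qubit they create every class, and with two they create every state exactly. For $m\ge20$ the number two is optimal.
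\end{abstract}

\section{Introduction}

Quantum computation relies on entangled states of many qubits, and it is natural to ask which of them a single braiding can prepare. Kauffman and Lomonaco \cite{KL} gave unitary solutions of the Yang--Baxter equation that entangle two qubits. Heydari \cite{H} extended their matrix to $m$ qubits and used the Segre ideal to detect when it entangles the uniform superposition. For $m\ge3$, however, that matrix does not satisfy the braid relation, as we check in Section~\ref{top}. Rowell, Zhang, Wu and Ge \cite{RZWG} introduced a generalized Yang--Baxter equation and obtained GHZ states from its unitary solutions. Further solutions appear in \cite{Chen,GHR,PST1}. Padmanabhan, Sugino and Trancanelli \cite{PST2} reached the W class, but their operators either are not unitary, or need $m-1$ extra qubits and do not represent the braid group. They left open whether a unitary braiding operator can produce a W state. The unitary solutions on two qubits have been classified \cite{Dye,CL}, while in general dimension there is only a conjectural classification \cite{GR}.

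In this paper we treat the unitary solutions of the generalized equation in which neighbouring generators share one qubit. We find all of them, on any number of qubits (Theorem~\ref{class}). We then show that they generate the following from product states.
\begin{itemize}
\item With no extra qubit: the W class for all $m\ge3$ (Theorem~\ref{W}), and for $m\ge5$ the class of every state on which one explicit quartic is nonzero (Theorem~\ref{generic}).
\item With one extra qubit: every class (Theorem~\ref{one}).
\item With two extra qubits: every state exactly. Fewer do not suffice when $m\ge20$ (Theorem~\ref{two}).
\end{itemize}
Section~\ref{geo} contains the projective geometry that we need, Section~\ref{top} the classification, and Section~\ref{mul} the entanglers, first for three qubits and then in general.

We write the space of $m\ge 2$ qubits as $A\ot B\ot C$, where $A=C=\C^2$ are the first and last qubit and $B$ holds the others. A state is a nonzero vector
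\begin{equation}\label{psi}
\Psi=\sum\alpha_{k_1\ldots k_m}\ket{k_1\ldots k_m}=\sum_{i,j=0}^1\ket i\ot\psi_{ij}\ot\ket j,\qquad\psi_{ij}\in B.
\end{equation}
A \emph{product} vector is a tensor product of one-qubit vectors. The \emph{class} of $\Psi$ is its SLOCC class, that is, its orbit under $GL_2(\C)^{m}$ \cite{DVC}. The state $W_m$ is the normalized sum of the basis vectors with exactly one digit $1$. Inner products are antilinear in the first argument, $\hat\psi=\psi/\|\psi\|$, and $\ket+=(\ket0+\ket1)/\sqrt2$.

Pauli indices run over $1,2,3$ modulo $3$. A \emph{Pauli triple} consists of Hermitian involutions with $\gamma_\mu\gamma_{\mu+1}=i\gamma_{\mu+2}$. Rotations in $SO(3)$ take Pauli triples to Pauli triples, and on $\C^2$ every Pauli triple is unitarily conjugate to the standard one $\sigma_1,\sigma_2,\sigma_3$. A superscript, as in $\sigma_3^A$, names the factor on which an operator acts.

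\section{Segre variety and hyperdeterminant for multi-qubit states}\label{geo}

The product states form the Segre variety in $\mathbb{P}^{2^m-1}$. For two qubits it is the quadric $\alpha_{00}\alpha_{11}=\alpha_{01}\alpha_{10}$, which meets every line of $\mathbb{P}^3$. For $m\ge3$, let $\Det\Psi$ be the discriminant of the binary quadratic form
\[
(x_0,x_1)\longmapsto\det\big(x_0\,\alpha_{i00\ldots0j}+x_1\,\alpha_{i10\ldots0j}\big)_{i,j=0,1}.
\]
This quartic is Cayley's hyperdeterminant of the three-qubit state obtained by projecting qubits $3,\ldots,m-1$ on $\ket0$. It is nonzero exactly when that state lies in the class of $\ket{000}+\ket{111}$ \cite{DVC}.

Let $Z_m\subset\mathbb{P}^{2^m-1}$ be the closure of the set of vectors of principal minors of complex symmetric $m\times m$ matrices. Clearly $\dim Z_m\le m(m+1)/2$. Oeding \cite{Oe} proved that $\Psi\in Z_m$ if and only if $\Det$ vanishes on the whole orbit of $\Psi$ under $SL_2(\C)^m$ and permutations of the qubits.

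When $\Det\Psi\ne0$, the class of $\Psi$ has a representative adapted to braiding.

\begin{lem}\label{normal}
Let $m\ge5$ and $\Det\Psi\neq0$. Then the class of $\Psi$ contains a state \eqref{psi} with the following properties.
\begin{enumerate}
\item[(i)] The vectors $\psi_{00},\psi_{11}$ are nonzero, orthogonal to each other, and orthogonal to $F=\spn(\psi_{01},\psi_{10})$.
\item[(ii)] There is a unit product vector $b\in B$ orthogonal to $F$ such that
\[
\epsilon:=\frac{\|\psi_{01}\|\,\|\psi_{10}\|}{\|\psi_{00}\|\,\|\psi_{11}\|}<|\ip{\hat\psi_{00}}{b}|<1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $f_0=\ket{00\ldots0}$ and $f_1=\ket{10\ldots0}$ in $B$, and $\Psi_*=\ket0 f_0\ket0+\ket1f_1\ket1$. Bring the projected three-qubit state to the form $\ket{000}+\ket{111}$, apply $\mathrm{diag}(1,t)$ to qubits $3,\ldots,m-1$, and let $t\to0$. This shows that $\Psi_*$ is a limit of states in the class.

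We also control the limit of $M(\Psi)=\spn\{\psi_{ij}\}$, whose dimension $r\le4$ is constant on the class. The pairs $(\Psi',M(\Psi'))$ with $\Psi'$ in the class form an orbit of an algebraic group, so their Zariski and Euclidean closures agree. Let $\mathcal K$ be the set of $M\in\mathrm{Gr}(r,B)$ such that $(\Psi_*,M)$ lies in this closure. It is a projective variety, nonempty by compactness, and invariant under the stabilizer of $\Psi_*$. The stabilizer contains the connected solvable group generated by the invertible matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ on each of the qubits $3,\ldots,m-1$ and by $\mathrm{diag}(1,t^{-1})\ot\mathrm{diag}(1,t)$ on qubits $1,2$. By Borel's theorem, a connected solvable algebraic group acting on a nonempty projective variety has a fixed point \cite[Theorem 10.4]{Bo}. Let $M_*\in\mathcal K$ be one.

Invariance under the diagonal matrices shows that $M_*$ is spanned by standard basis vectors, among them $f_0,f_1$. Invariance under the triangular matrices shows that this set of basis vectors is closed under changing a $1$ to a $0$ in positions $3,\ldots,m-1$. A vector with two or more digits $1$ in these positions would force $r\ge5$. Hence $F_*=M_*\ominus\spn(f_0,f_1)$ is spanned by at most two basis vectors, each with exactly one digit $1$ in these positions.

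Choose $\Psi_n$ in the class with $(\Psi_n,M(\Psi_n))\to(\Psi_*,M_*)$. Let $g(t)$ act by
$\left(\begin{smallmatrix}1&t_1\\t_2&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&t_3\\t_4&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&t_5\\0&1\end{smallmatrix}\right)$ on qubits $1$, $m$, $2$ respectively. To first order in $t$, the state $g(t)\Psi_*$ has
\[
\psi_{00}=f_0,\quad\psi_{11}=f_1+t_5f_0,\quad\psi_{01}=t_4f_0+t_1f_1,\quad\psi_{10}=t_2f_0+t_3f_1 .
\]
So the five inner products in (i) have an invertible real differential in $t$. By the implicit function theorem we may replace $\Psi_n$ by $g(t^{(n)})\Psi_n$, with $t^{(n)}\to0$, so that (i) holds for large $n$. The limits are unchanged. Thus $\epsilon_n\to0$ and $F_n\to F_*$. There are two cases.

Suppose first that no two of the basis vectors spanning $F_*$ have their digit $1$ in the same position $j\in\{3,\ldots,m-1\}$. Let $b(y)$ be the product vector with $\ket+$ on qubit $2$, with $\ket0+y_j\ket1$ at the positions $j$ that occur, and with $\ket0$ elsewhere. The equations $b(y)\perp F_*$ read $y_j=0$. By the implicit function theorem, $b(y)\perp F_n$ has solutions tending to $0$. After normalization $|\ip{\hat\psi_{00}}{b}|\to1/\sqrt2$, so (ii) holds for large $n$.

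Otherwise, after renumbering the inner qubits, $F_*=\C^2\ot\ket{10\ldots0}$. Since $m\ge5$, we can form $D=\C^2\ot\C^2\ot\ket+\ot\ket{0}^{\ot(m-5)}\subset B$. The orthogonal projection $D\to F_*$ is onto. So for large $n$ the space $D\cap F_n^\perp$ is two-dimensional, and it converges to $\C^2\ot\ket0\ot\ket+\ot\ket{0}^{\ot(m-5)}$. It meets the Segre quadric of $D$, and therefore contains a unit product vector $b_n$. Now $|\ip{\hat\psi_{00}}{b_n}|^2+|\ip{\hat\psi_{11}}{b_n}|^2\to1/2$, so the larger of the two overlaps eventually lies between $1/3$ and $3/4$. Applying $\sigma_1^A\sigma_1^C$ if necessary, we obtain (ii).
\end{proof}

\section{Topological entanglement operators with one shared qubit}\label{top}

Let $R$ be a unitary on $m$ qubits, let $1\le l<m$, and put $R_1=R\ot1$ and $R_2=1\ot R$ on $m+l$ qubits. The $(2,m,l)$ generalized Yang--Baxter equation \cite{RZWG} is
\begin{equation}\label{YB}
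R_1R_2R_1=R_2R_1R_2 .
\end{equation}
If $2l\ge m$, non-neighbouring translates of $R$ by multiples of $l$ have disjoint supports. The translates then define a unitary representation of every Artin braid group.

Up to phases, the matrix of \cite{H} fixes the two constant bit strings and complements every other string. Let $m\ge3$, and take a string $(p,o,r)$ with parts of lengths $l,m-l,l$. Choose $p,r$ nonconstant if $l\ge2$, and $o$ nonconstant if $l=1$. The two sides of \eqref{YB} send this string to $(p,\bar o,\bar r)$ and $(\bar p,\bar o,r)$. So \eqref{YB} fails for every $l$, and other operators are needed.

From now on a \emph{braiding operator} is a unitary solution of \eqref{YB} with $l=m-1$. Thus $R_1$ and $R_2$ act on the first three and the last three factors of $A\ot B\ot C\ot B'\ot C'$. In this section $B$ may be any finite-dimensional Hilbert space. We call two solutions \emph{equivalent} if they are related by multiplication by a phase, conjugation by $u\ot1\ot u$ with $u\in U(2)$, and possibly the \emph{mirror}, which exchanges $A$ and $C$. Consider the following families.

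\begin{description}
\item[(S)] For an orthonormal basis $e_x$ of $B$ and arbitrary $u_x\in U(2)$,
\[
R(a\ot e_x\ot c)=u_x^*c\ot e_x\ot u_xa .
\]
\item[(P)] For phases $\theta_{00},\theta_{11}$, $\theta_{01}=\theta_{10}=q$ and a unitary $U$ on $B$,
\[
R(\ket i\ot b\ot\ket j)=\theta_{ij}\,\ket j\ot U^{j-i}b\ot\ket i .
\]
When $\theta_{00}=\theta_{11}=1$ we denote this operator by $P(q,U)$.
\item[(D)] For $B=B_+\oplus B_-$, a phase $q$ and unitaries $U_\pm$ on $B_\pm$,
\[
R=P(q,U_+)\oplus\sigma_1^AP(q,U_-)\sigma_1^A .
\]
\item[(I)] For a unitary $U$ on $B$ and $K=\ket1\bra0\ot U+\ket0\bra1\ot U^*$,
\[
R=(1+iK\ot\sigma_3)/\sqrt2 .
\]
\item[(Q)] For $B=B_0\oplus B_1\oplus B_2$ and Pauli triples $\gamma^{(k)}$ on $B_k$,
\[
R=\bigoplus_{k=0}^2\frac12\Big(1-i\sum_\mu\sigma_\mu\ot\gamma^{(k)}_\mu\ot\sigma_{\mu+k}\Big).
\]
\end{description}
The direct sums are orthogonal, and summands may be zero.

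Several members are known. Family (P) contains the gates of \cite{KL} and unitary generalized swap gates of \cite{PST1}. Family (I) is of the extraspecial type of \cite{RZWG}. A single summand of (Q) realizes the quaternionic braid generator of Goldschmidt, Jones and Rowell \cite{Ro}, other matrix forms of which appear in \cite{GHR,GR}. Our contribution here is the full list and the proof that it is complete. The use of the partial trace in Step 1 follows its use for ordinary $R$-matrices in \cite{CL}.

\begin{thm}\label{class}
A unitary on $A\ot B\ot C$ is a braiding operator if and only if it is scalar or equivalent to a member of {\rm(S)}, {\rm(P)}, {\rm(D)}, {\rm(I)} or {\rm(Q)}.
\end{thm}

\begin{proof}
We first check \eqref{YB} for each family. In (S), fix $e_x\in B$ and $e_y\in B'$. On the three remaining qubits, $R_1$ and $R_2$ are the two adjacent swaps conjugated by $1\ot u_x\ot u_yu_x$.

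In (P) we may even allow different unitaries $U,U'$ in $R_1,R_2$. Both sides of \eqref{YB} send $\ket i b\ket jb'\ket k$ to $\theta_{ij}\theta_{ik}\theta_{jk}\ket k\,U^{k-i}b\,\ket j\,U'^{\,k-i}b'\,\ket i$. Family (D) reduces to this computation on each pair of summands, after conjugation by $\sigma_1$ on $A$ or $C'$ as needed, because $\sigma_1^AP(q,U)\sigma_1^A=\sigma_1^CP(q,U^*)\sigma_1^C$.

In (I), the two copies $\Gamma_1,\Gamma_2$ of $K\ot\sigma_3$ are anticommuting involutions, and both sides equal $i(\Gamma_1+\Gamma_2)/\sqrt2$.

For (Q), put $x_v=\frac12(1+i\,v\cdot\sigma)\in SU(2)$ for $v\in\mathbb R^3$ with $|v|^2=3$. Multiplying out gives
\begin{equation}\label{xv}
x_vx_wx_v-x_wx_vx_w=-\tfrac i4(1+v\cdot w)\,(v-w)\cdot\sigma .
\end{equation}
This vanishes when $v,w$ lie in the tetrahedron $T=\{v\in\{\pm1\}^3:v_1v_2v_3=1\}$. The operators $-\sigma_\mu\ot\gamma^{(k)}_\mu$, $\mu=1,2,3$, are commuting Hermitian involutions with product $1$. On each joint eigenspace $R_1$ therefore acts on the shared qubit as some $x_v$ with $v\in T$. The same holds for $R_2$, and \eqref{YB} follows.

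Conversely, let $R$ be a nonscalar braiding operator. Write $\tr$ for the normalized trace and $\tr_S$ for the normalized partial trace over $S$. The latter is the orthogonal projection onto the operators acting trivially on $S$, for the norm $\|x\|^2=\tr x^*x$. We use \eqref{YB} in the form
\begin{equation}\label{conj}
R_1^{\pm1}R_2R_1^{\mp1}=R_2^{\mp1}R_1R_2^{\pm1}.
\end{equation}

\emph{Step 1: the partial trace.} Define the $2\times2$ matrix $t$ by $\tr_{AB}R=t^C$. Applying $\tr_{ABC}$ to \eqref{conj} and renaming the factors gives $\tr_AR=\tr_A(R^{\mp1}t^AR^{\pm1})$. Hence
\[
\|t\|=\|\tr_{AB}R\|\le\|\tr_AR\|=\|\tr_A(R^{\mp1}t^AR^{\pm1})\|\le\|t\| .
\]
Equality holds throughout, so $\tr_AR=t^C=R^{\mp1}t^AR^{\pm1}$.

If $t$ is not scalar, the unital $*$-algebra that it generates contains a rank-one projection, which we may take to be $\ket0\bra0$. Conjugation by $R$ then exchanges $\sigma_3^A$ and $\sigma_3^C$. Thus $R\,\ket ib\ket j=\ket j\,U_{ij}b\,\ket i$ with unitaries $U_{ij}$, and \eqref{YB} becomes
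\[
U_{jk}U_{ij}\ot U_{ik}=U_{ik}\ot U_{ij}U_{jk}.
\]
Taking $i=j=k$ shows that $U_{00},U_{11}$ are scalar. Taking $(i,j,k)=(0,1,0)$ then shows that $U_{10}U_{01}$ is scalar. So $R$ lies in (P).

The same argument applies to the mirror image of $R$. After a change of phase we may therefore assume $\tr_AR=\tr_CR=\tau$, a scalar with $\tau\ge0$.

\emph{Step 2: the value of $\tau$.} Expand
\[
R=\tau+\sum_\nu L_\nu\ot\sigma_\nu=\tau+\sum_\mu\sigma_\mu\ot N_\mu ,
\]
with $L_\nu$ on $A\ot B$ and $N_\mu$ on $B\ot C$, all traceless. Put $G_{\mu\nu}=\tr L_\mu L_\nu^*$, $G'_{\mu\nu}=\tr N_\mu N_\nu^*$ and $\kappa=\frac12-\tau^2$. We have
\[
\Phi(x):=\tr_{AB}(Rx^CR^*)=\tau^2x+\sum G_{\mu\nu}\sigma_\mu x\sigma_\nu .
\]
The identity $\Phi(1)=1$ says that the Hermitian matrix $G$ is symmetric, hence real, and that its eigenvalues sum to $1-\tau^2=\kappa+\frac12$. It follows that $\Phi(v\cdot\sigma)=2((G-\kappa)v)\cdot\sigma$. The mirror statements hold for $G'$.

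Applying $\tr_{AB}$ to \eqref{conj} with the upper signs gives $\sum_\mu\Phi(\sigma_\mu)\ot N_\mu=0$. Therefore $(G-\kappa)G'=0$, and by the mirror $(G'-\kappa)G=0$. Transposing the second equation, we obtain
\[
GG'=\kappa G'=\kappa G .
\]

Suppose $\kappa=0$. Then $G,G'$ are nonzero and have orthogonal ranges in $\mathbb R^3$, so one of them has rank one. Up to equivalence, $L_1=L_2=0$ and $N_3=0$. Thus $R=(1+iK\ot\sigma_3)/\sqrt2$, where $K$ anticommutes with $\sigma_3^A$. Separating the parts of $R^*R=1$ that commute and anticommute with $\sigma_3^A$ gives $K^*K=1$ and $K=K^*$. So $R$ lies in (I).

Suppose $\kappa\ne0$. Then $G=G'$ is $\kappa$ times a projection of rank $r\ge1$, and $r\kappa=\kappa+\frac12$. Hence $(r,\tau)$ is $(2,0)$ or $(3,\frac12)$. In the first case we may assume $N_3=0$. Then $\sigma_3^A$ anticommutes with $R_1$ and commutes with $R_2$, which contradicts \eqref{YB}. We are left with $\tau=\frac12$ and $G=G'=\frac14$.

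\emph{Step 3: two algebras of dimension four.} The operators $1,2L_1,2L_2,2L_3$ are now orthonormal. Their span $\mathcal L$ is also the span of the four blocks $R_{ij}$ of $R$ with respect to $C$. Define $\mathcal N$ in the same way from the $N_\mu$.

With the upper signs, the right side of \eqref{conj} lies in $\mathcal L\ot\mathrm{End}(C\ot B'\ot C')$, while the left side is $\frac12+\sum R\sigma_\mu^CR^*\ot N_\mu$. Since $1,N_1,N_2,N_3$ are independent, $Rx^CR^*\in\mathcal L\ot M_2(\C)$ for every $x$. Taking matrix units for $x$ gives $R_{ij}R_{kl}^*\in\mathcal L$. As $1\in\mathcal L$, the space $\mathcal L$ is a $*$-algebra, isomorphic to $\C^4$ or to $M_2(\C)$. The same is true of $\mathcal N$.

If $\mathcal L\cong\C^4$, with minimal projections $p_j$, then $R=\sum p_j\ot y_j$ with four linearly independent unitaries $y_j$ satisfying $\tr y_j=\frac12$. Their eigenvalues must be $e^{\pm i\pi/3}$. Hence
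\begin{equation}\label{ab}
R=\sum_{j=1}^4p_j\ot x_{v_j},\qquad v_1,\ldots,v_4\text{ not in one affine plane.}
\end{equation}

If $\mathcal L\cong M_2(\C)$, expand the $2L_\nu$ in a Pauli triple of $\mathcal L$. The coefficient matrix $\Lambda$ is unitary, so it has the standard factorization $o_1\,\mathrm{diag}(d_1,d_2,d_3)\,o_2$ with $o_1,o_2\in SO(3)$ and $|d_j|=1$. (Diagonalize the symmetric unitary $\Lambda^T\Lambda$ by a rotation.) Thus $R=\frac12(1+\sum d_j\ell_j\ot s_j)$ for Pauli triples $\ell_j$ in $\mathcal L$ and $s_j$ on $C$.

Unitarity of $R$ gives $\operatorname{Re}d_j=\operatorname{Re}(d_{j+1}\bar d_{j+2})$ for all $j$. By one of these equations, some $d_j$ is the product of the other two, say $d$ and $d'$. The equation for that $d_j$ then gives $\operatorname{Im}d\,\operatorname{Im}d'=0$. After a cyclic relabelling, $d_3=\pm1$ and $d_2=d_3d_1$. Changing the signs of $\ell_2,\ell_3$ if necessary, we get
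\begin{equation}\label{nonab}
R=\tfrac12\big(1+\ell_3\ot s_3+q(\ell_1\ot s_1+\ell_2\ot s_2)\big),\qquad|q|=1 .
\end{equation}
This is a swap with phases $1,q,q,1$. Its spectrum is $\{1,q,-q\}$, and conjugation by it exchanges $\ell_3$ and $s_3^C$.

Only \eqref{nonab} has the eigenvalue $1$. So $\mathcal L$ and $\mathcal N$ are of the same kind.

\emph{Step 4: the case \eqref{nonab} with $q^2\ne1$.} The operator $J=\ell_3\ot s_3$ is a function of $R$, equal to $1$ on the fixed space of $R$ and to $-1$ on its complement. The mirror of \eqref{nonab} gives $J=s'\ot n$, where $s'$ is a traceless Hermitian involution on $A$, $n\in\mathcal N$, and conjugation by $R$ exchanges $s'^A$ and $n$. From \eqref{conj} we get $R_1^*J_2R_1=R_2J_1R_2^*$, that is,
\[
(R^*s'^CR)\ot n=\ell_3\ot(R_2s_3^CR_2^*).
\]
So $R^*s'^CR$ commutes with $\ell_3=R^*s_3^CR$, and $s'=\pm s_3$. We may assume $s'=s_3=\sigma_3$.

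Comparing the two expressions for $J$ gives $\sigma_3^A\ell_3=n\sigma_3^C=:E$. This operator acts trivially on $C$ and on $A$, so it is a Hermitian involution of $B$. Conjugation by $R$ sends $\sigma_3^A\ell_3$ to $n\sigma_3^C$, so $R$ commutes with $E$. On the eigenspace $B_\pm$ of $E$, conjugation by $R$ exchanges $\pm\sigma_3^A$ and $\sigma_3^C$. Moreover $R=1$ where $J=1$, and $R^2=q^2$ where $J=-1$. Hence $R$ lies in (D).

\emph{Step 5: the two remaining cases.} In case \eqref{nonab} with $q^2=1$, we can absorb $q$ into $\ell_1,\ell_2$. Then $(2L_\nu)$ is a Pauli triple, and by the mirror so is $(2N_\mu)$. Put $\omega=1$.

In case \eqref{ab}, the mirror gives $R=\sum x_{w_k}\ot p'_k$ with four distinct $w_k$. By \eqref{xv}, for all $j,k$ either $v_j=w_k$ or $v_j\cdot w_k=-1$. The $v_j$ do not lie in one plane, so each $w_k$ is one of them. The two sets therefore coincide and form a regular tetrahedron, which we rotate to $T$. Put $\omega=i$.

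In both cases we have
\[
R=\tfrac12\Big(1+\omega\sum_{\mu,\nu}\sigma_\mu\ot h_{\mu\nu}\ot\sigma_\nu\Big),
\]
where $X_\nu=\sum_\mu\sigma_\mu\ot h_{\mu\nu}$ and $Y_\mu=\sum_\nu h_{\mu\nu}\ot\sigma_\nu$ are Hermitian involutions with
\[
X_\nu X_{\nu+1}=i\bar\omega X_{\nu+2},\qquad Y_\mu Y_{\mu+1}=i\bar\omega Y_{\mu+2}.
\]
In particular the $h_{\mu\nu}$ are Hermitian. From $X_\nu^2=Y_\mu^2=1$, entries of the same row or column commute, and $\sum_{\mu,\nu}h_{\mu\nu}^2=3$. The coefficient of $\sigma_{\mu+2}$ in the first product rule and that of $\sigma_{\nu+2}$ in the second give
\begin{align*}
h_{\mu\nu}h_{\mu+1,\nu+1}-h_{\mu+1,\nu}h_{\mu,\nu+1}&=\bar\omega\,h_{\mu+2,\nu+2},\\
h_{\mu\nu}h_{\mu+1,\nu+1}-h_{\mu,\nu+1}h_{\mu+1,\nu}&=\bar\omega\,h_{\mu+2,\nu+2}.
\end{align*}
Comparing these equations with each other and with their adjoints, we find
\[
[h_{\mu+1,\nu},h_{\mu,\nu+1}]=0,\qquad[h_{\mu\nu},h_{\mu+1,\nu+1}]=(\bar\omega-\omega)\,h_{\mu+2,\nu+2}.
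\]

If $\omega=1$, all the $h_{\mu\nu}$ commute. On a joint eigenvector $e_x$ the $X_\nu$ form a Pauli triple $u_x^*\sigma_\nu u_x$ on $A$. Since $\frac12(1+\sum\sigma_\nu\ot\sigma_\nu)$ is the swap, $R$ lies in (S).

If $\omega=i$, put $\gamma_\mu^{(k)}=-h_{\mu,\mu+k}$. Operators with different $k$ commute, and $[\gamma^{(k)}_\mu,\gamma^{(k)}_{\mu+1}]=2i\gamma^{(k)}_{\mu+2}$. So we have three commuting representations of $\mathfrak{su}(2)$. Their Casimir operators $\sum_\mu(\gamma_\mu^{(k)})^2$ have eigenvalues $4j(j+1)\in\{0,3,8,\ldots\}$ and add up to $3$. Hence $B=B_0\oplus B_1\oplus B_2$, where on $B_k$ the $k$th representation has spin $\frac12$ and the other two vanish. Thus $R$ lies in (Q).
\end{proof}

For two qubits $B=\C$. Then (Q) is empty and (S) reduces to (P). What remains are the scalar, diagonal, off-diagonal and Bell solutions of \cite{Dye,CL}.

\section{Multi-qubit braiding gate entanglers}\label{mul}

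We say that $R$ \emph{generates} an $m$-qubit state $\Psi$ \emph{with $s$ spectators} if it acts on $m+s$ qubits and maps some product state to the tensor product of $\Psi$ with $s$ one-qubit states, placed in any positions. A class is generated if one of its members is.

We begin with three qubits. Let $\zeta=e^{2\pi i/3}$ and
\[
\tilde\sigma_\mu=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\,\zeta^{-\mu}\\ \sqrt2\,\zeta^{\mu}&-1\end{pmatrix},\qquad
R_W=\frac12\Big(1-i\sum_\mu\tilde\sigma_\mu\ot\tilde\sigma_\mu\ot\tilde\sigma_\mu\Big).
\]
The Bloch vectors of the $\tilde\sigma_\mu$ form a right-handed orthonormal frame. So the $\tilde\sigma_\mu$ are a Pauli triple, and $R_W$ is equivalent to a member of (Q).

\begin{thm}\label{W}
The state $R_W\ket{100}$ equals $W_3$ up to one-qubit phase gates. For every $m\ge3$, a braiding operator generates the class of $W_m$ without spectators. For even $m\ge4$ there is also a unitary solution of \eqref{YB} with $l=m/2$ that maps $\ket{1\ldots1}$ exactly to $W_m$.
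\end{thm}

\begin{proof}
In $\sum_\mu\tilde\sigma_\mu^{\ot3}\ket{100}$ only the terms free of $\zeta$ survive, and they add up to $(-\ket{100}+2\ket{010}+2\ket{001})/\sqrt3$. Therefore
\[
R_W\ket{100}=\frac1{\sqrt3}\big(e^{i\pi/6}\ket{100}-i\ket{010}-i\ket{001}\big).
\]
For general $m$, identify $B$ unitarily with $\C^2\ot\tilde B$ so that $\ket{0\ldots0}=\ket0\ot e$ and $W_{m-2}=\ket1\ot e$ for a unit vector $e$. Let $R_W$ act on $A\ot\C^2\ot C$. This operator is again of type (Q). It maps $\ket{10\ldots0}$ to a state whose nonzero amplitudes are exactly those of $W_m$, and diagonal one-qubit operators make these amplitudes equal.

Now let $m=2k\ge4$, $c=\cos\frac\pi8$ and $s=\sin\frac\pi8$. Choose an orthonormal basis $v_j$ of $(\C^2)^{\ot k}$ in which the orthonormal vectors $\ket{1\ldots1}$, $\ket{0\ldots0}$, $W_k$ have coordinates
\[
\tfrac12(1,-1,1,-1),\qquad\tfrac1{\sqrt2}(c,c,s,s),\qquad\tfrac1{\sqrt2}(s,s,-c,-c),
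\]
followed by zeros. Both $\ket{1}^{\ot m}$ and $W_m=(W_k\ot\ket{0\ldots0}+\ket{0\ldots0}\ot W_k)/\sqrt2$ then have coefficient $\pm\frac14$ on $v_i\ot v_j$ for $i,j\le4$, and $0$ otherwise. So a signed swap $v_i\ot v_j\mapsto\pm v_j\ot v_i$ maps the first to the second. Every signed swap solves \eqref{YB} with $l=k$, by the computation made for (P).
\end{proof}

We turn to general multi-qubit states. For complex $z,w$ with $|z|=|w|\ne0$, define the unitary
\[
u(z,w)=\frac1{\sqrt{1+|z|^2}}\begin{pmatrix}1&\bar w\\z&-z/w\end{pmatrix},
\]
and put $u(0,0)=1$. An operator of type (S) with $u_x=u(z,w)$ satisfies
\begin{equation}\label{act}
(1+|z|^2)\,R(\ket0\ot e_x\ot\ket0)=(\ket0+w\ket1)\ot e_x\ot(\ket0+z\ket1).
\end{equation}
We shall write a given state as a sum of such terms, in such a way that the corresponding input is a product state.

\begin{thm}\label{generic}
Let $m\ge5$. If $\Det\Psi\ne0$, then a braiding operator of type {\rm(S)} generates the class of $\Psi$ without spectators. After a permutation of the qubits, the same holds for every $\Psi\notin Z_m$.
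\end{thm}

\begin{proof}
The second claim follows from the first and Oeding's theorem. For the first, take $\Psi$ and $b$ as in Lemma~\ref{normal}. Choose the phase of $b$ so that $\theta=\ip{\hat\psi_{00}}{b}\in(\epsilon,1)$.

\emph{The case $\epsilon>0$.} Using positive diagonal operators on $A$ and $C$, we arrange that $\|\psi_{00}\|=\|\psi_{11}\|=1$ and $\|\psi_{01}\|^2=\|\psi_{10}\|^2=\epsilon$. Write $b=\theta\psi_{00}+\sqrt{1-\theta^2}\,\eta$, and put $\xi=\epsilon\psi_{00}+\sqrt{1-\epsilon^2}\,\eta$. Then $\xi$ is a unit vector orthogonal to $F$. Since $\epsilon<\theta<1$, there are $\lambda,\delta>0$ with
\[
b=\lambda(\psi_{00}+\delta^2\xi).
\]
Write $\ip\xi{\psi_{11}}=ke^{2i\varphi}$ with $k\ge0$. Bessel's inequality gives $k^2\le1-\epsilon^2$. Since $|\ip{\psi_{01}}{\psi_{10}}|\le\epsilon$, we can also write $\ip{\psi_{01}}{\psi_{10}}=\frac\epsilon2(e^{2i\chi_+}+e^{2i\chi_-})$ with real $\chi_\pm$. Put $\varphi_+=\varphi$, $\varphi_-=\varphi+\frac\pi2$ and
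\[
r_\pm=\sqrt{\frac{1\pm k}\epsilon},\qquad z_\pm=r_\pm e^{i(\varphi_\pm-\chi_\pm)},\qquad w_\pm=r_\pm e^{i(\varphi_\pm+\chi_\pm)}.
\]
Give each of the points $(z_\pm,w_\pm)$ and $(-z_\pm,-w_\pm)$ the weight $\epsilon/(4r_\pm^2)$. These four weights add up to $\epsilon^2/(1-k^2)\le1$. Give the remaining weight to $(0,0)$. We obtain a probability distribution $p$ on at most five points $(z_x,w_x)$, all with $|z_x|=|w_x|$. Its moments of odd degree vanish, and
\begin{gather*}
\mathbb E|z|^2=\epsilon,\qquad\mathbb E|z|^4=1,\qquad\mathbb E\,zw=0,\\
\mathbb E\,|z|^2zw=\ip\xi{\psi_{11}},\qquad\mathbb E\,\bar zw=\ip{\psi_{01}}{\psi_{10}}.
\end{gather*}
Thus the functions $1,z,w,zw,|z|^2$ in $L^2(p)$ have the same Gram matrix as the vectors $\psi_{00},\psi_{01},\psi_{10},\psi_{11},\xi$. Since $\dim B\ge8$, some isometry $L^2(p)\to B$ maps the former to the latter. In other words, there are orthonormal vectors $e_x\in B$ with
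\begin{align*}
\Psi&=\sum_x\sqrt{p_x}\,(\ket0+w_x\ket1)\ot e_x\ot(\ket0+z_x\ket1),\\
b&=\lambda\sum_x\sqrt{p_x}\,(1+\delta^2|z_x|^2)\,e_x .
\end{align*}
Take $u_x=u(\delta z_x,\delta w_x)$, complete the $e_x$ to an orthonormal basis, and choose the remaining $u_x$ arbitrarily. By \eqref{act},
\[
R(\ket0\ot b\ot\ket0)=\lambda\,\big(\mathrm{diag}(1,\delta)\ot1\ot\mathrm{diag}(1,\delta)\big)\Psi .
\]

\emph{The case $\epsilon=0$.} Family (S) is invariant under the mirror, so we may assume $\psi_{10}=0$. Write $b=\theta\hat\psi_{00}+b'$. Both $b'$ and $\psi_{11}$ are nonzero vectors of $\{\psi_{00},\psi_{01}\}^\perp$. Choose a unitary $U$ of this subspace with $Ub'=\|b'\|\hat\psi_{11}$, and an orthonormal eigenbasis $Ue_x=\omega_xe_x$. With $u_x=\ket0\bra1+\omega_x\ket1\bra0$ we get $R\,\ket0b'\ket0=\|b'\|\,\ket1\hat\psi_{11}\ket1$.

If $\psi_{01}=0$, add the basis vector $\hat\psi_{00}$, with $u=1$. Then
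\[
R\,\ket0b\ket0=\theta\,\ket0\hat\psi_{00}\ket0+\|b'\|\,\ket1\hat\psi_{11}\ket1 .
\]
If $\psi_{01}\ne0$, add the basis vectors $(\hat\psi_{00}\pm\hat\psi_{01})/\sqrt2$, with $u=u(\pm1,1)$. Then
\[
R\,\ket0b\ket0=\tfrac\theta{\sqrt2}\,\ket+\big(\hat\psi_{00}\ket0+\hat\psi_{01}\ket1\big)+\|b'\|\,\ket1\hat\psi_{11}\ket1 ,
\]
and we apply to $A$ the invertible map $\ket+\mapsto\ket0$, $\ket1\mapsto\ket1$. In both cases, diagonal operators on $A$ and $C$ now turn the result into $\Psi$.
\end{proof}

One spectator removes all exceptions.

\begin{thm}\label{one}
For $m\ge2$, every class of $m$-qubit states is generated with one spectator by a braiding operator of type {\rm(I)}.
\end{thm}

\begin{proof}
The spectator is $C$, so $B$ has $m-1$ qubits. Write $\Psi=\ket0\psi_0+\ket1\psi_1$, and let $\Pi$ be the projection onto $M=\spn(\psi_0,\psi_1)$. Every class contains states arbitrarily close to $\ket{0\ldots0}$: flip bits so that $\alpha_{0\ldots0}\ne0$, and apply $\mathrm{diag}(1,t)$ with small $t$ to each qubit. We may therefore assume $\|\Pi b\|^2>\frac12$ for $b=\ket{0\ldots0}$. If $\dim M=1$, move $b$ through unit product vectors towards one orthogonal to $M$, and stop when $\|\Pi b\|^2=\frac12$.

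Put $f=\Pi b/\|\Pi b\|^2$. Choose $\eta\in M$ orthogonal to $f$ with $\|f\|^2+\|\eta\|^2=2$. Then $f_0=f+\eta$ and $f_1=f-\eta$ span $M$, and they satisfy $\ip b{f_j}=1$ and $\|f_j\|^2=2$. So each $v_j=-i(f_j-b)$ is a unit vector orthogonal to $b$. Choose a unitary $U$ with $Uv_0=b$ and $Ub=v_1$. The corresponding operator of type (I) gives
\[
R(\ket+\ot b\ot\ket0)=\tfrac12(\ket0f_0+\ket1f_1)\ot\ket0 .
\]
Since $f_0,f_1$ span $M$, the first factor differs from $\Psi$ by an invertible operator on $A$.
\end{proof}

Finally we ask for the state itself rather than its class. Here the classification gives an obstruction: a braiding operator that strongly entangles an end qubit cannot move the inner qubits completely away from their initial state.

\begin{lem}\label{bound}
Let $R$ be a braiding operator, let $\phi=a\ot b\ot c$ with unit vectors $a,b,c$, and let $\Psi=R\phi$. Let $\lambda$ be the smaller eigenvalue of either of the reduced states $\rho_A,\rho_C$ of $\Psi$. Then
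\[
\Omega:=\|(1\ot\bra b\ot1)\Psi\|\ge\lambda/7 .
\]
\end{lem}

\begin{proof}
The claim is invariant under equivalence, so it suffices to go through Theorem~\ref{class}. Note that $\Omega\ge|\ip\phi{R\phi}|$. Scalars give $\Omega=1$. In (I) and (Q) we have $R+R^*=\sqrt2$ and $R+R^*=1$ respectively, so $\Omega\ge\frac12$.

In (P), the diagonals of $\rho_A$ and $\rho_C$ are $(|c_j|^2)$ and $(|a_i|^2)$. Hence $\Omega^2\ge|a_0c_0|^2+|a_1c_1|^2\ge\lambda$. In (S),
\begin{equation}\label{pos}
\ip\phi{R\phi}=\sum_x|\ip{e_x}b|^2\,|\ip c{u_xa}|^2=\ip a{\rho_Aa}=\ip c{\rho_Cc}\ge\lambda .
\end{equation}

In (D), replacing $(q,U_\pm)$ by $(-q,-U_\pm)$ does not change $R$, so we may assume $\operatorname{Re}q\ge0$. Write $R=\Pi+q\Sigma$, where the projection $\Pi$ and the Hermitian operator $\Sigma$ do not depend on $q$. The operator $\Pi+\Sigma$ is of type (S): on an eigenvector of $U_+$ or $U_-$ with eigenvalue $\omega$, take $u=\mathrm{diag}(1,\bar\omega)$ or $u=\mathrm{diag}(1,\bar\omega)\sigma_1$ respectively.

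Put $p=\|\Pi\phi\|^2$ and $h=\ip\phi{\Sigma\phi}\in\mathbb R$, so that $\Omega\ge|p+qh|$. Since $0\le\operatorname{Re}q\le1$,
\[
p+h\le\sqrt2\,\Omega,\qquad|1-q|^2p\le2|\operatorname{Im}q|\,p\le2\Omega .
\]
Now project $\Psi=q(\Pi+\Sigma)\phi+(1-q)\Pi\phi$ on $a\in A$ or on $c\in C$, and apply \eqref{pos} to $\Pi+\Sigma$. This gives
\[
\sqrt\lambda\le\sqrt{p+h}+|1-q|\sqrt p\le(2^{1/4}+2^{1/2})\sqrt\Omega\le\sqrt{7\Omega}.\qedhere
\]
\end{proof}

\begin{thm}\label{two}
Every $m$-qubit state is generated exactly by a braiding operator with two spectators. For every $m\ge20$ there is an $m$-qubit state that no braiding operator generates with fewer, even up to one-qubit unitaries and permutations of the qubits.
\end{thm}

\begin{proof}
Let $B$ carry the $m$ qubits, and choose a unitary $U$ with $qU\ket{0\ldots0}=\hat\Psi$. Then $P(q,U)$ maps $\ket0\ket{0\ldots0}\ket1$ to $\ket1\hat\Psi\ket0$.

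For the lower bound, take a tensor product of $\lfloor m/2\rfloor\ge10$ factors. Each factor is a Bell pair, except for one three-qubit GHZ state when $m$ is odd. With at most one spectator, an end qubit belongs to this state and is maximally mixed. Lemma~\ref{bound} then requires $\Omega\ge1/14$. But at least eight factors lie entirely in $B$, and each has overlap at most $1/\sqrt2$ with any unit product vector. So $\Omega\le1/16$, a contradiction.
\end{proof}

The gap between $1/16$ and $1/14$ persists under small perturbations, so the lower bound holds on an open set, which includes genuinely $m$-partite entangled states. It concerns operators with one shared qubit, and we do not know whether a larger overlap can avoid it. We have also not determined which classes need a spectator when $m=4$ or $\Psi\in Z_m$.

These results separate the two kinds of entanglement compared in \cite{KL,H}. Operators of types (I) and (Q), and $P(q,U)$ with $q^2\neq1$, have nonscalar squares, so they distinguish an overcrossing from an undercrossing. Operators of type (S) satisfy $R^2=1$, so their braid representations factor through the symmetric groups. Yet by Theorem~\ref{generic} they already generate the class of almost every state of five or more qubits.

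\end{document}
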